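\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Reg}{reg}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title[Degree bounds for Cohen--Macaulay graphs]{A short proof of the degree bounds for birational maps with arithmetically Cohen--Macaulay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A30, 13D02, 13H10, 14E05, 14E07}
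\keywords{Birational map, Cremona map, Cohen--Macaulay Rees algebra, free resolution, regularity}

\begin{abstract}
Hassanzadeh and Simis bounded the degree of a birational map whose Rees algebra is Cohen--Macaulay, their bound for a Cremona map of $\pp^n$ being $n^2$. We derive their two main theorems from one estimate on the bigraded resolution of the graph. The tools are the Auslander--Buchsbaum formula, the Koszul complex and Cramer's rule. The argument also lowers the general bound for a map into $\pp^m$ from $m(\dim X+1)$ to $m\dim X$, and shows that a nonlinear Cremona map with Cohen--Macaulay Rees algebra has a saturated base ideal in every dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to explain, by elementary means, why a birational map with Cohen--Macaulay Rees algebra can be defined by forms of small degree.

A plane Cremona map has the same degree as its inverse, and by a theorem of Gabber (see \cite{BCW}) the inverse of a Cremona map of $\pp^n$ of degree $\delta$ has degree at most $\delta^{n-1}$. For $n\geq2$ the degree $\delta$ itself is unrestricted. Hassanzadeh and Simis found that this changes when the map has {\em Cohen--Macaulay graph}, by which we always mean that the Rees algebra of a base ideal is a Cohen--Macaulay ring.

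To state their results, let $\FF:X\dashrightarrow Y$ be a birational map between nondegenerate varieties $X\subset\pp^n$ and $Y\subset\pp^m$. Let $I$ be a base ideal generated in degree $\delta$, let $\delta(\FF)$ be the least degree of a representative of $\FF$, and set $d=\dim X+1$. The main theorem \cite[Theorem 2.5]{HS} says that
\begin{equation}\label{HS1}
\delta(\FF)\leq m\,\sup_{r\geq1}\{\Reg(I^r)-r\delta+1\},
\end{equation}
and that, if the graph is Cohen--Macaulay,
\begin{equation}\label{HS2}
m\,\sup_{r\geq1}\{\Reg(I^r)-r\delta+1\}\leq md
\qquad\text{and}\qquad \delta(\FF^{-1})\leq nd.
\end{equation}
Its companion \cite[Theorem 2.7]{HS} concerns a Cremona map of $\pp^n$ with Cohen--Macaulay graph. It says that the map and its inverse have degree at most $n^2$, and that the saturation of the base ideal is $I:(x_0,\ldots,x_n)^{n-2}$.

The only earlier proofs we know are those in \cite{HS}. The first theorem is deduced there from the birationality criterion of \cite{DHS}, the Chardin--R\"omer formula for the $\xx$-regularity of a Rees algebra \cite{Ch}, and a regularity bound of Aberbach, Huneke and Trung \cite{AHT}. For Cremona maps it yields $n(n+1)$. Passing to $n^2$ takes a separate study of reduction numbers and of the associated graded ring, based on \cite{AHT,HHK,T,TI}, and the assertion on the saturation also uses \cite{PR}.

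None of these results is needed below. We show directly that the last shifts in the bigraded resolution of the graph are at most $(n,m)$, by localizing until the resolution can be replaced by a Koszul complex. Both theorems are then read off from this resolution.

The individual ideas have precedents. That a birational map and its inverse have the same Rees algebra is \cite[Proposition 2.1]{S}, and this symmetry is central to \cite{HS}. Our use of Cramer's rule is that of \cite[Lemma 2.9]{HS}, without the hypothesis on the grade. The bound on the last shifts is a form of the well-known fact that a Cohen--Macaulay Rees algebra has $a$-invariant $-1$ (see \cite{GN}), which Vasconcelos \cite{V} traces to the canonical module of $k[t]$, as our proof does. The general relation between shifts and multigraded $a$-invariants is in \cite[Theorem 1.3.4]{L}. Resolving the powers of an ideal by strands of a resolution of its Rees algebra is the method of \cite{CHT,K,R}. The step that shortens the proof is to add the bounds for the two gradings and to go back along the resolution in the {\em total} degree. This saves one unit, so that $n^2$ becomes a special case of the general bound.

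The note has two sections. The first fixes the notation and lists the textbook facts to be used. The second proves two lemmas, then the two theorems, and ends with a comparison with the statements above.

\section{Conventions and terminology}

\subsection{Homological reminders}\label{recap}

Throughout, $k$ is an arbitrary field and $P=k[x_0,\ldots,x_n]$, with irrelevant ideal $P_+$. The regularity of a finitely generated graded $P$-module $M$ is
$$\Reg(M)=\max\{j-i:\Tor_i^P(M,k)_j\neq0\}.$$
This agrees with the definition by local cohomology. If the $i$th term of some graded free resolution of $M$, minimal or not, is generated in degrees $\leq e$, then $\Tor_i^P(M,k)$ vanishes in degrees $>e$.

We use the following standard facts (see \cite[Chapters 1 and 2]{BH}).
\begin{enumerate}
\item[(H1)] (Auslander--Buchsbaum) A nonzero finitely generated module $M$ over a regular local ring $T$ satisfies $\pd M+\operatorname{depth}M=\dim T$.
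\item[(H2)] Let $S$ be a polynomial ring over $k$ and $\JJ$ a homogeneous ideal of height $c$ with $S/\JJ$ Cohen--Macaulay. Then the minimal free resolution $F_\bullet$ of $S/\JJ$ has length $c$, and $F_\bullet^*=\Hom_S(F_\bullet,S)$ is a minimal free resolution of $\Ext^c_S(S/\JJ,S)$.
\item[(H3)] (Koszul complex) If an ideal $C$ of a graded ring $T$ is generated by a regular sequence of $c$ homogeneous elements whose degrees add up to $e$, then $\Ext^c_T(T/C,T)\simeq(T/C)(e)$. For a graded $P$-module $M$, one has $\Tor^P_{n+1}(M,k)\simeq(0:_MP_+)(-n-1)$.
\end{enumerate}

\subsection{Rational maps and their graphs}\label{graphs}

Let $X\subset\pp^n_k$ be a reduced and irreducible closed subvariety of dimension $s$, with homogeneous coordinate ring $A=P/\fa$. Let $L$ be the fraction field of $A$.

A rational map $\FF:X\dashrightarrow\pp^m_k$ is given by a {\em representative}, that is, a nonzero vector $\ff=(f_0,\ldots,f_m)$ of forms in $A$ of a common degree $\delta$. Two such vectors represent the same map exactly when they are proportional over $L$. The least degree of a representative is denoted by $\delta(\FF)$, and $I=(f_0,\ldots,f_m)\subset A$ is called a {\em base ideal}.

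Set $S=P[y_0,\ldots,y_m]$, with $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. The substitution $y_j\mapsto f_jt$ presents the Rees algebra as
$$\RR=A[It]=S/\JJ,$$
where $\JJ$ is a bihomogeneous prime ideal with $\JJ\cap P=\fa$. The fraction field of $\RR$ is $L(t)$, so $\dim\RR=s+2$ and
$$c:=\Ht\JJ=n+m-s.$$

Let $K$ be the function field of $X$, let $\xi\in\pp^n(K)$ be the generic point of $X$, and put $\eta=\FF(\xi)\in\pp^m(K)$. A biform $G$ lies in $\JJ$ if and only if $G(\xx,\ff)=0$ in $A$, that is, if and only if $G(\xi,\eta)=0$. Hence $\JJ$ does not depend on the representative. If $\FF$ is birational onto its image $Y$, then $K$ is also the function field of $Y$, the point $\eta$ is the generic point of $Y$, and $\xi=\FF^{-1}(\eta)$. Thus {\em $\FF$ and $\FF^{-1}$ give the same ideal $\JJ\subset S$}, with the roles of $\xx$ and $\yy$ exchanged.

\section{Degree bounds for a Cohen--Macaulay graph}

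\subsection{Preliminaries}

We keep the above notation. The first lemma recovers a rational map from its module of syzygies
$$Z=\Big\{(g_0,\ldots,g_m)\in A^{m+1}:\sum_j g_jf_j=0\Big\},$$
which we grade by the degree of the entries.

\begin{lem}\label{cramer}
If $Z$ is generated in degrees $\leq e$, then $\delta(\FF)\leq me$.
\end{lem}

\begin{proof}
The module $Z$ spans the hyperplane of $L^{m+1}$ orthogonal to $\ff$. So we can choose $m$ homogeneous syzygies of degrees $\leq e$ that are linearly independent over $L$. Let $N$ be the $m\times(m+1)$ matrix having them as rows. Its kernel over $L$ is the line $L\ff$. The signed maximal minors of $N$ are forms of a common degree $\leq me$, and by Cramer's rule they make up a nonzero vector in this kernel. This vector is a representative of $\FF$.
\end{proof}

The second lemma is where the Cohen--Macaulay hypothesis is used.

\begin{lem}\label{shifts}
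Let $\FF$ be birational onto its image, with Cohen--Macaulay graph. Let
$$0\to F_c\to\cdots\to F_1\to F_0=S$$
be the minimal bigraded free resolution of $\RR$ over $S$, each $F_i$ being written as a direct sum of modules $S(-a,-b)$.
\begin{enumerate}
\item[{\rm(i)}] Every summand $S(-a,-b)$ of $F_c$ has $a\leq n$ and $b\leq m$.
\item[{\rm(ii)}] Every summand $S(-a,-b)$ of $F_i$ has $a+b\leq i+s$.
\end{enumerate}
\end{lem}

\begin{proof}
By (H2), the complex $F_\bullet^*$ is a minimal free resolution of $E=\Ext^c_S(\RR,S)$. An associated prime $\fq$ of $E$ contains $\JJ$, and (H1) gives $\Ht\fq=\pd E_\fq\leq c$. Hence $\fq=\JJ$. As $P\setminus\fa$ does not meet $\JJ$, the localization map
$$E\longrightarrow E\otimes_PP_\fa$$
is injective.

(i) Grade by the $\yy$-degree alone, and set $T=S\otimes_PP_\fa=P_\fa[\yy]$. The local ring $P_\fa$ is regular of dimension $n-s$, with residue field $L$, and $\RR\otimes_PP_\fa=L[t]$. We may assume that $f_0\neq0$. Choose a regular system of parameters $z_1,\ldots,z_{n-s}$ of $P_\fa$, and lift each $f_j/f_0\in L$ to $u_j\in P_\fa$. The elements
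$$z_1,\ \ldots,\ z_{n-s},\quad y_1-u_1y_0,\ \ldots,\ y_m-u_my_0$$
form a regular sequence in $T$ with quotient $L[y_0]$, and therefore generate the kernel of $T\to L[t]$. There are $c$ of them, and their degrees add up to $m$. By (H3),
$$E\otimes_PP_\fa\simeq\Ext^c_T(L[t],T)\simeq L[t](m).$$
It follows that $E$ vanishes in $\yy$-degrees $<-m$. A summand $S(-a,-b)$ of $F_c$ gives a minimal generator of $E$ of bidegree $(-a,-b)$, so $b\leq m$. By Section~\ref{graphs}, $F_\bullet$ also resolves the Rees algebra of $\FF^{-1}$, and the same argument for $\FF^{-1}$ gives $a\leq n$.

(ii) By (i), the module $F_c^*$ is generated in total degrees $\geq-(n+m)$. In a minimal graded resolution, the least degree of a generator rises by at least one at each step. Hence $F_i^*$ is generated in total degrees at least $-(n+m)+(c-i)=-(i+s)$.
\end{proof}

\subsection{Main theorems}

\begin{thm}\label{main}
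Let $X\subset\pp^n_k$ be a reduced and irreducible closed subvariety, and let $\FF:X\dashrightarrow\pp^m_k$ be a rational map. Let $I$ be the base ideal given by any representative, and let $\delta$ be the degree of that representative. Then
\begin{equation}\label{A}
\delta(\FF)\leq m\,(\Reg(I)-\delta+1).
\end{equation}
If $\FF$ is birational onto its image and has Cohen--Macaulay graph, then
\begin{equation}\label{B}
\Reg(I^r)\leq r\delta+\dim X\qquad\text{for all } r\geq1,
\end{equation}
and
\begin{equation}\label{C}
\delta(\FF)\leq m\dim X,\qquad \delta(\FF^{-1})\leq n\dim X.
\end{equation}
\end{thm}

\begin{proof}
By the definition of regularity, the kernel of the surjection $P^{m+1}\to I(\delta)$ given by $\ff$ is generated in degrees $\leq\Reg(I)-\delta+1$. This kernel maps onto $Z$, so Lemma~\ref{cramer} gives \eqref{A}.

Now let $F_\bullet$ be as in Lemma~\ref{shifts}, and let $F_\bullet^{(r)}$ be its part of $\yy$-degree $r$. In that degree, $\RR$ is the graded $P$-module $I^r(r\delta)$, and $S(-a,-b)$ is a finite, possibly empty, direct sum of copies of $P(-a)$. So $F_\bullet^{(r)}$ is a graded free resolution of $I^r(r\delta)$ over $P$. Since $b\geq0$, Lemma~\ref{shifts}(ii) shows that $F_i^{(r)}$ is generated in degrees $\leq i+s$. This proves \eqref{B}.

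By Lemma~\ref{shifts}(ii) with $i=1$, the ideal $\JJ$ is generated by biforms of total degree $\leq s+1$. Under $(g_j)\mapsto\sum g_jy_j$, the module $Z$ is the part of $\JJ/\fa S$ of $\yy$-degree one. The generators of $\JJ$ of $\yy$-degree zero lie in $\fa$. Hence $Z$ is generated by the images of the generators of bidegree $(a,1)$, and these have $a\leq s$. Lemma~\ref{cramer} gives $\delta(\FF)\leq ms$. The map $\FF^{-1}$ has the same Rees algebra, so likewise $\delta(\FF^{-1})\leq ns$.
\end{proof}

A Cremona map of $\pp^n_k$ has a representative whose coordinates have no common factor. It is unique up to a scalar, and its degree is $\delta(\FF)$. As usual, {\em the} base ideal of the map is the one generated by this representative.

\begin{thm}\label{cremona}
Let $\FF$ be a Cremona map of $\pp^n_k$ with Cohen--Macaulay graph. Then the base ideals of $\FF$ and $\FF^{-1}$ are generated in degree $\leq n^2$. If $\FF$ is not linear, then its base ideal $I\subset P$ is saturated.
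\end{thm}

\begin{proof}
Here $m=s=c=n$, and the first assertion is \eqref{C}.

Set $\delta=\delta(\FF)$ and suppose that $I$ is not saturated. Then there is a form $g\notin I$ with $gP_+\subset I$. By (H3), the module $\Tor_n^P(I,k)\simeq\Tor_{n+1}^P(P/I,k)$ is nonzero in degree $\deg g+n+1$. On the other hand, $F_\bullet^{(1)}$ resolves $I(\delta)$, and $F_n^{(1)}$ is generated in degrees $\leq n$ by Lemma~\ref{shifts}(i). Therefore
$$\deg g+n+1\leq\delta+n.$$
So $gx_0,\ldots,gx_n$ are $n+1$ linearly independent forms in $I$ of degree $\leq\delta$. Since $I$ is generated by $n+1$ forms of degree $\delta$, we get $I=gP_+$. The generators of $I$ have no common factor, so $g$ is constant and $\FF$ is linear.
\end{proof}

\subsection{Comparing with the earlier bounds}

Inequality \eqref{A} implies \eqref{HS1}, and shows that the term $r=1$ suffices and that birationality is not needed for it. Inequality \eqref{B} says that $\Reg(I^r)-r\delta+1\leq d$ for all $r\geq 1$, which gives the first half of \eqref{HS2}. The second half follows from \eqref{C}. Thus Theorem~\ref{main} contains \cite[Theorem 2.5]{HS}.

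For a nonlinear Cremona map with Cohen--Macaulay graph, Theorem~\ref{cremona} gives $I^{\rm sat}=I=I:P_+^{\,n-2}$. A linear map has $I=P_+$, so the formula $I^{\rm sat}=I:P_+^{\,n-2}$ is trivial for $n\geq3$. For $n\leq2$ linear maps must be excluded from that formula, as is tacitly done in \cite{HS}. Thus Theorem~\ref{cremona} contains \cite[Theorem 2.7]{HS}, where saturation is obtained only in the plane.

Finally, the factor $\dim X$ in \eqref{C} cannot be lowered in general.

\begin{example}
Let $\FF:\pp^1_k\to\pp^m_k$ be the Veronese embedding, with $I=(x_0,x_1)^m$. The ideal $\JJ$ is generated by the $2\times2$ minors of
$$\begin{pmatrix}x_0&y_0&\cdots&y_{m-1}\\ x_1&y_1&\cdots&y_m\end{pmatrix}.$$
So $\RR$ is the coordinate ring of a rational normal scroll, and is Cohen--Macaulay. Here $\delta(\FF)=m$ and $\delta(\FF^{-1})=1$, so both inequalities in \eqref{C} are equalities.
\end{example}

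The bound $n^2$ is attained for $n=2$ by the quartic maps in \cite[Proposition 2.1]{HS}. We make no claim about its sharpness for $n\geq3$.

\begin{thebibliography}{AAA}

\bibitem[AHT]{AHT} I. Aberbach, C. Huneke and N. V. Trung, \textit{Reduction numbers, Brian\c{c}on--Skoda theorems and the depth of Rees rings}, Compositio Math. {\bf 97} (1995), 403--434.

\bibitem[BCW]{BCW} H. Bass, E. Connell and D. Wright, \textit{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. (N.S.) {\bf 7} (1982), 287--330.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem[Ch]{Ch} M. Chardin, \textit{Powers of ideals: Betti numbers, cohomology and regularity}, in Commutative Algebra, Springer, New York, 2013.

\bibitem[CHT]{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, \textit{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. {\bf 118} (1999), 243--261.

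\bibitem[DHS]{DHS} A. V. Doria, S. H. Hassanzadeh and A. Simis, \textit{A characteristic-free criterion of birationality}, Adv. Math. {\bf 230} (2012), 390--413.

\bibitem[GN]{GN} S. Goto and K. Nishida, \textit{The Cohen--Macaulay and Gorenstein Rees algebras associated to filtrations}, Mem. Amer. Math. Soc. {\bf 110} (1994), no. 526.

\bibitem[HS]{HS} S. H. Hassanzadeh and A. Simis, \textit{Bounds on degrees of birational maps with arithmetically Cohen--Macaulay graphs}, J. Algebra {\bf 478} (2017), 220--236. Statements are numbered here as in arXiv:1504.07960.

\bibitem[HHK]{HHK} M. Herrmann, E. Hyry and T. Korb, \textit{On $a$-invariant formulas}, J. Algebra {\bf 227} (2000), 254--267.

\bibitem[K]{K} V. Kodiyalam, \textit{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. {\bf 128} (2000), 407--411.

\bibitem[L]{L} O. Lavila-Vidal, \textit{On the diagonals of a Rees algebra}, Ph.D. thesis, Universitat de Barcelona, 1999, arXiv:math/0407041.

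\bibitem[PR]{PR} I. Pan and F. Russo, \textit{Cremona transformations and special double structures}, Manuscripta Math. {\bf 117} (2005), 491--510.

\bibitem[R]{R} T. R\"omer, \textit{Homological properties of bigraded algebras}, Illinois J. Math. {\bf 45} (2001), 1361--1376.

\bibitem[S]{S} A. Simis, \textit{Cremona transformations and some related algebras}, J. Algebra {\bf 280} (2004), 162--179.

\bibitem[T]{T} N. V. Trung, \textit{The Castelnuovo regularity of the Rees algebra and the associated graded ring}, Trans. Amer. Math. Soc. {\bf 350} (1998), 2813--2832.

\bibitem[TI]{TI} N. V. Trung and S. Ikeda, \textit{When is the Rees algebra Cohen--Macaulay?}, Comm. Algebra {\bf 17} (1989), 2893--2922.

\bibitem[V]{V} W. V. Vasconcelos, \textit{Complexity degrees of algebraic structures}, arXiv:1402.1906.

\end{thebibliography}

\end{document}
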